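\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of the Arnol'd type theorem]
{A short proof of the Arnol'd type theorem for a cycle of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike proved that the germ of a non-singular surface along a cycle of rational
curves is determined by the normal bundle, provided that this bundle is unitary
flat and Diophantine. We reprove this by solving a single functional equation,
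and we determine when the isomorphism can be prescribed on the curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a cycle of $n\geq 1$ rational curves: the nodal curve obtained from
copies of $\PP^1$, indexed by $\nu\in\ZZ/n\ZZ$, by attaching the point $0$ of each
copy to the point $\infty$ of the preceding one. Let
${\rm Aut}^0(C)\cong(\CC^*)^n$ be the group of automorphisms which multiply the
coordinate of each copy by a constant. For a holomorphic embedding $i$ of $C$ in a
non-singular complex surface, we write $N_i:=i^*[i(C)]$ for the normal bundle, and
we always suppose that it is topologically trivial. It is then classified by a
number $t(N_i)\in\CC^*$. This number is the product of $n$ first-order invariants
$t_\nu(i)$ of the embedding, one for each component (see \S\ref{section:t}).
Our purpose is to give a short proof of the following.

\begin{theorem}\label{thm:main}
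Let $i\colon C\to S$ and $i'\colon C\to S'$ be two such embeddings with
$t(N_i)=t(N_{i'})=t:=e^{2\pi\sqrt{-1}\theta}$. Suppose that $\theta\in\mathbb{R}$
is Diophantine, that is, $|d\theta-m|\geq\kappa d^{-\eta}$ for some
$\kappa,\eta>0$ and all integers $d\geq1$ and $m$.

$(1)$ There are neighborhoods $V$ of $i(C)$ and $V'$ of $i'(C)$, a biholomorphism
$f\colon V\to V'$ and an element $\sigma\in{\rm Aut}^0(C)$ such that
$f\circ i=i'\circ\sigma$.

$(2)$ One can achieve $f|_{i(C)}=i'\circ i^{-1}$ if and only if
$t_\nu(i)=t_\nu(i')$ for all $\nu$. For $n=1$ this condition always holds.
\end{theorem}

This is Koike's theorem \cite[Theorem 1.1]{K18}, with one necessary correction.
The statement in \cite{K18} asserts $f|_{i(C)}=i'\circ i^{-1}$ for every $n$, with
no condition on the $t_\nu$. For $n\geq2$ that clause is false, already when $i$
and $i'$ have the same image (Example \ref{ex:counter}). Theorem \ref{thm:main}
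gives the stated conclusion in every case in which it is true, and gives the
isomorphism of neighborhoods in all cases. Our proof uses the hypothesis on
$\theta$ only through Brjuno's condition
\begin{equation}\label{eq:brjuno}
\omega_k:=\min_{1\leq j\leq 2^k}|t^j-1|>0,\qquad
\sum_{k=0}^\infty 2^{-k}\log\frac{4}{\omega_k}<\infty,
\end{equation}
so the theorem holds under this weaker assumption. A Diophantine $\theta$
satisfies (\ref{eq:brjuno}) because $\omega_k\geq4\kappa\,2^{-k\eta}$.

The prototype of Theorem \ref{thm:main} is Arnol'd's theorem on non-singular
elliptic curves \cite{A}; see \cite{GS} for other compact submanifolds. Ueda
linearized the defining functions of a non-singular curve \cite[Theorem 3]{U83},
and studied the case $n=1$, $|t|\neq1$ in \cite{U91}. Koike extended Ueda's
linearization to nodal curves \cite[Theorem 1.4]{K17} and recently to other
singular curves \cite{K26}. These Ueda type theorems normalize the defining
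functions, not the whole neighborhood. The only earlier proof of the isomorphism of
neighborhoods that we know is the one in \cite{K18}, and it meets small divisors
twice. It starts from \cite[Theorem 1.4]{K17}, and constructs coordinates by
Grauert's theorem and Ohsawa's vanishing theorem. It then removes a class in
$H^1(V,\mathcal{O}_V)$ by a second majorant argument, which rests on uniform
estimates for \v{C}ech coboundaries. The case $n\geq2$ requires a further argument
on negative definite chains.

Here both coordinates are corrected at the same time, and for all $n$ at once.
A neighborhood of each component is modeled on $\mathcal{O}_{\PP^1}(-2)$, and we
move each of its points by an element of the torus $(\CC^*)^2$ depending on the
point. The theorem becomes one equation for power series in two variables. In a
suitable basis of monomials this equation is triangular, with explicit diagonal
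terms, and one majorant series proves convergence. No Ueda type theorem, vanishing
theorem or \v{C}ech estimate is needed. Beyond textbook facts we quote only
Grauert's theorem on a single $(-2)$-curve, which involves no small divisors.

The standard model, the use of Grauert's theorem and the idea of correcting
coordinates by exponential factors come from \cite{K18}. The majorant method is
Siegel's \cite{S}, and was brought to neighborhoods of curves in \cite{U83}.
Lemma \ref{lem:siegel} is a form of the classical lemma of Siegel and Brjuno
\cite{S,Br}, which we prove in full. The weights in that proof play the role of
Davie's function \cite{D}, and the counting on trees is also well known (see
\cite[Appendix A]{Ge}).

Section 2 sets up coordinates and derives the functional equation. Section 3 solves
it, and Section 4 deduces Theorem \ref{thm:main}.

\section{Preliminaries}

Throughout, $\tau:=e^{\pi\sqrt{-1}\theta/n}$, so that $|\tau|=1$ and $\tau^{2n}=t$.

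\subsection{The normal bundle and the numbers $t_\nu$}\label{section:t}

Let $z$ be the coordinate of $\PP^1$, let $\pi_\nu\colon\PP^1\to C$ be the map from
the $\nu$-th copy, and let $p_\nu:=\pi_\nu(0)=\pi_{\nu-1}(\infty)$ be the nodes.
Each $\pi_\nu^*N_i^{-1}$ has degree zero, so it has a nowhere vanishing section
$s_\nu$, unique up to a constant factor. By definition,
\begin{equation}\label{eq:t}
t(N_i)=\prod_\nu\frac{s_\nu(0)}{s_{\nu-1}(\infty)},
\end{equation}
where the $\nu$-th ratio is taken in the fiber over $p_\nu$. (The opposite
convention replaces $t$ by $t^{-1}$, which does not affect the theorem.)

Call coordinates $(x,y)$ of $S$ at $i(p_\nu)$ \emph{adapted} if
$i\pi_\nu(z)=(z,0)$ near $z=0$ and $i\pi_{\nu-1}(z)=(0,1/z)$ near $z=\infty$.
Any two adapted systems agree to first order. Hence the defining function $xy$ of
$i(C)$ gives a well-defined non-zero vector $\gamma_\nu$ in the fiber of $N_i^{-1}$
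over $p_\nu$. We normalize $s_\nu$, and define $t_\nu=t_\nu(i)\in\CC^*$, by
\begin{equation}\label{eq:tnu}
s_\nu(\infty)=\gamma_{\nu+1},\qquad s_\nu(0)=t_\nu\gamma_\nu.
\end{equation}
Then $\prod_\nu t_\nu=t(N_i)$. By construction, $t_\nu(f\circ i)=t_\nu(i)$ for
every biholomorphism $f$ defined near $i(C)$.

\subsection{The standard model and an example}\label{section:model}

Let $X$ be the total space of $\mathcal{O}_{\PP^1}(-2)$. It is the union of two
copies $X^\pm$ of $\CC^2$, with coordinates related by
\[
(x_-,y_-)=(x_+^2y_+,\ 1/x_+).
\]
The projection to $\PP^1$ is $z:=x_+=1/y_-$. Denote by $E=\PP^1$ the zero section
and by $D_0$, $D_\infty$ the fibers over $0$, $\infty$. The function
$w:=x_+y_+=x_-y_-$ has divisor $E+D_0+D_\infty$. The three functions $w$, $zw$ and
$w/z$ are holomorphic on $X$ and vanish on $E$. For a map $h$ defined near $E$, we
write $h^\pm(\xi)$, where $\xi=(x,y)$, for its germ at the origin of
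$X^\pm=\CC^2$.

For $v=(\alpha,\beta)\in\CC^2$ put $e^v\xi:=(e^\alpha x,e^\beta y)$. The maps
$\xi\mapsto e^v\xi$ of $X^+$ and $\xi\mapsto e^{Av}\xi$ of $X^-$ glue to an
automorphism of $X$, where
\[
A:=\begin{pmatrix}2&1\\-1&0\end{pmatrix},\qquad (A-1)^2=0.
\]
We may let $v$ depend on the point. Thus a holomorphic map $u$ from a neighborhood
of $E$ to $\CC^2$ defines a map $\Phi_u$ from that neighborhood to $X$, given by
$\xi\mapsto e^{u}\xi$ in $X^+$ and by $\xi\mapsto e^{Au}\xi$ in $X^-$.
On $E$ the map $u$ is a constant $(\alpha,\beta)$. So $\Phi_u$ acts on $E$ by
$z\mapsto e^\alpha z$, and its Jacobian determinant along $E$ is
$e^{\alpha+\beta}\neq0$ in both charts.

\begin{example}[{cf.\ \cite[Examples 2.1 and 2.4]{K18}}]\label{ex:model}
Take $n$ copies of the open set $\{|zw|<1/2,\ |w/z|<1/2\}\subset X$. For
$|x|,|y|<1/2$, identify $\xi\in X^-$ in the $(\nu-1)$-th copy with $\tau\xi\in X^+$
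in the $\nu$-th copy. The zero sections form a cycle in the resulting surface,
which is called the \emph{standard model}. Taking $s_\nu=w$ in (\ref{eq:t}), we see
that its normal bundle corresponds to $\tau^{2n}=t$.
\end{example}

The next example shows that $\sigma$ cannot be omitted from Theorem \ref{thm:main}.

\begin{example}\label{ex:counter}
Let $n\geq2$, and let $i$ be any embedding as in the theorem, for instance the
standard model. Let $\sigma\in{\rm Aut}^0(C)$ be $z\mapsto2z$ on the component
$\nu=1$ and the identity on the others, and put $i':=i\circ\sigma$. Then
$t(N_{i'})=t(N_i)$ by (\ref{eq:t}). Suppose that a biholomorphism $f$ satisfies
$f\circ i=i'$. It fixes the non-singular compact curve $i\pi_0(\PP^1)$ pointwise,
so it acts on the normal bundle of this curve by a constant. At either node on this
curve, the constant is the multiplier of $\sigma$ on the other branch. This
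multiplier is $2$ at $p_1$, whereas at $p_0$ it is $1/2$ if $n=2$ and $1$ if
$n\geq3$. Hence no such $f$ exists.
\end{example}

\subsection{Coordinates along the components and outline of the proof}
\label{section:outline}

We use the following case of Grauert's theorem \cite[\S4]{G} (see also \cite{CM}):
\emph{if $\PP^1$ is embedded in a non-singular surface with self-intersection
number $-2$, then the identity $\PP^1\to E$ extends to a biholomorphism from a
neighborhood of $\PP^1$ onto a neighborhood of $E$ in $X$.}

\begin{lemma}\label{lem:charts}
There are local biholomorphisms $\phi_\nu$ from a neighborhood of $E$ in $X$ to
$S$, with $\phi_\nu|_E=i\circ\pi_\nu$, such that each germ
\[
F_\nu:=(\phi_\nu^+)^{-1}\circ\phi_{\nu-1}^-\colon(\CC^2,0)\to(\CC^2,0)
\]
preserves each coordinate axis and has linear part ${\rm diag}(1,t_\nu)$.
\end{lemma}

\begin{proof}
Extend the immersion $i\circ\pi_\nu$ to a local diffeomorphism $\phi_\nu$ from a
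tubular neighborhood of $\PP^1$ to $S$, and pull back the complex structure. Near
$\PP^1$, the preimage of $i(C)$ consists of $\PP^1$ and two discs $\Gamma_0$,
$\Gamma_\infty$ which cross it transversally at $0$, $\infty$. As
$\deg\pi_\nu^*N_i=0$, the self-intersection number of $\PP^1$ is $-2$. By Grauert's
theorem we may regard the source of $\phi_\nu$ as a neighborhood of $E$ in $X$.

We straighten the discs. Write $\Gamma_0=\{x_+=h(y_+)\}$ with $h(0)=0$. In the
chart $X^-$, the shear $(x_+,y_+)\mapsto(x_+-h(y_+),y_+)$ reads
\[
(x_-,y_-)\mapsto(k^2x_-,\ y_-/k),\qquad k:=1-y_-h(x_-y_-^2).
\]
It is therefore biholomorphic near $E$, fixes $E\cup D_\infty$ pointwise, and moves
$\Gamma_0$ into $D_0$. Symmetrically, a shear in $X^-$ fixes $E\cup D_0$ pointwise
and moves the other disc into $D_\infty$. So we may assume that
$\phi_\nu^{-1}(i(C))=\{w=0\}$. Then each $F_\nu$ preserves each axis, and $w$
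induces a nowhere vanishing section of $\pi_\nu^*N_i^{-1}$. After rescaling the
fibers of $X$, this section is the $s_\nu$ of (\ref{eq:tnu}).

Regard $(x_+,y_+)$ and $(x_-,y_-)$ as coordinates at $i(p_\nu)$ by means of
$\phi_\nu^+$ and $\phi_{\nu-1}^-$. The system $(x_+,y_-)$ is adapted. Thus
(\ref{eq:tnu}) says that $x_-y_-=x_+y_-$ and $x_+y_+=t_\nu x_+y_-$ up to terms of
order three. Hence $x_+=x_-$ and $y_+=t_\nu y_-$ to first order.
\end{proof}

Choose logarithms $\ell_\nu$ of $t_\nu$ with $\sum_\nu\ell_\nu=2\pi\sqrt{-1}\theta$.
By the lemma, there are holomorphic germs $g_\nu$ with values in $\CC^2$ such that
\begin{equation}\label{eq:g}
F_\nu(\xi)=\tau e^{g_\nu(\xi)}\xi,\qquad
g_\nu(0)=(0,\ell_\nu)-\frac{\pi\sqrt{-1}\theta}{n}(1,1).
\end{equation}
We look for new maps $\psi_\nu:=\phi_\nu\circ\Phi_{u_\nu}$ which are glued as in
the standard model:
\begin{equation}\label{eq:glue}
\psi_{\nu-1}^-(\xi)=\psi_\nu^+(\tau\xi).
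\end{equation}
This means that
$F_\nu\bigl(e^{Au_{\nu-1}^-(\xi)}\xi\bigr)=\tau e^{u_\nu^+(\tau\xi)}\xi$.
By (\ref{eq:g}), it holds as soon as
\[
u_\nu^+(\tau\xi)-Au_{\nu-1}^-(\xi)=g_\nu\bigl(e^{Au_{\nu-1}^-(\xi)}\xi\bigr).
\]
For $v=(v_\nu)_\nu\in(\CC^2)^n=\CC^{2n}$, put
\begin{equation}\label{eq:BG}
Bv:=(Av_{\nu-1})_\nu,\qquad G(\xi,v):=\bigl(g_\nu(e^{Av_{\nu-1}}\xi)\bigr)_\nu.
\end{equation}
The matrix $B$ is invertible and satisfies $(B^n-1)^2=0$. The $n$ equations become
one equation for $u=(u_\nu)_\nu$:
\begin{equation}\label{eq:main}
u^+(\tau\xi)-Bu^-(\xi)=G(\xi,u^-(\xi)).
\end{equation}

\section{Solvability of the functional equation}

\begin{proposition}\label{prop:main}
Assume $(\ref{eq:brjuno})$. Let $c\in\CC^{2n}$, and let $G(\xi,v)$ be any
holomorphic map from a neighborhood of $(0,c)$ in $\CC^2\times\CC^{2n}$ to
$\CC^{2n}$ such that $G(0,v)\equiv(1-B)c$. Then $(\ref{eq:main})$ has a holomorphic
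solution $u$ on a neighborhood of $E$ in $X$ with $u|_E=c$.
\end{proposition}

Replacing $u$ by $u-c$ and $G$ by $G(\xi,c+v)-(1-B)c$, we assume in the proof that
$c=0$ and $G(0,v)\equiv0$. We use the maximum norm on $\CC^{2n}$, and put
\[
\varepsilon_d:=4|t^d-1|^{-2}\geq1\qquad(d\geq1).
\]

\subsection{Proof of Proposition \ref{prop:main} (Step 1: The formal solution)}

We seek $u$ in the form
\[
u=\sum_{a,b\geq0,\ a+b\geq1}c_{ab}\,m_{ab},\qquad
m_{ab}:=z^{a-b}w^{\max\{a,b\}},\quad c_{ab}\in\CC^{2n}.
\]
In the two charts,
\[
m_{ab}^+=x^ay^b(xy)^{\max\{a-b,0\}},\qquad m_{ab}^-=x^ay^b(xy)^{\max\{b-a,0\}}.
\]
Hence $u^\pm$ make sense as formal power series, and (\ref{eq:main}) reads
\begin{equation}\label{eq:rec}
\sum L_{ab}c_{ab}\,x^ay^b
=G(\xi,u^-(\xi))+\sum_{a\neq b}R_{ab}c_{ab}\,x^ay^b(xy)^{|a-b|},
\end{equation}
where
\[
L_{ab}:=\begin{cases}\tau^{a+b}&(a<b)\\ \tau^{2a}-B&(a=b)\\ -B&(a>b),\end{cases}
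\qquad
R_{ab}:=\begin{cases}B&(a<b)\\ -\tau^{3a-b}&(a>b).\end{cases}
\]
Every $L_{ab}$ is invertible, and there is a constant $K$, independent of $a$ and
$b$, such that
\begin{equation}\label{eq:K}
\|L_{ab}^{-1}\|\leq K\varepsilon_{a+b},\qquad\|R_{ab}\|\leq K.
\end{equation}
This is clear for $a\neq b$. For $a=b$, put $s:=\tau^{2a}$. Since $s^n=t^a$ and
$(B^n-1)^2=0$, we have
\[
(s-B)(s^{n-1}+s^{n-2}B+\dots+B^{n-1})(t^a-2+B^n)=(t^a-1)^2.
\]
The second and third factors are bounded independently of $a$. Moreover
$|t^a-1|^{-2}\leq\varepsilon_{2a}$, because $|t^{2a}-1|\leq2|t^a-1|$. This proves
(\ref{eq:K}).

As $G(0,v)\equiv0$, the terms of degree $d$ on the right of (\ref{eq:rec}) involve
only the $c_{ab}$ with $a+b<d$. So (\ref{eq:rec}) determines all the $c_{ab}$ by
induction on $a+b$.

\subsection{Proof of Proposition \ref{prop:main} (Step 2: Convergence)}

For a formal series $h=\sum h_{ab}x^ay^b$, put $[h]:=\sum\|h_{ab}\|r^{a+b}$. We
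write $\ll$ for coefficientwise inequality of series in $r$. Expand
$G=\sum G_{\mathbf{j}\mathbf{k}}\xi^{\mathbf{j}}v^{\mathbf{k}}$ in multi-index
notation, and set
\[
\widehat{G}(r,Y):=\sum\|G_{\mathbf{j}\mathbf{k}}\|r^{|\mathbf{j}|}Y^{|\mathbf{k}|},
\qquad U(r)=\sum_{d\geq1}U_dr^d:=\sum\|c_{ab}\|r^{a+b}.
\]
Since $m_{ab}^-$ is a monomial of degree at least $a+b$, we have
$[u^-]\ll U/(1-r)$. In the same way, the last sum in (\ref{eq:rec}) is majorized by
$KrU/(1-r)$. Thus (\ref{eq:rec}) and (\ref{eq:K}) give
\begin{equation}\label{eq:maj}
\sum_{d\geq1}\varepsilon_d^{-1}U_dr^d\ll H(r,U(r)),
\end{equation}
where
\[
H(r,Y):=K\widehat{G}\Bigl(r,\frac{Y}{1-r}\Bigr)+\frac{K^2rY}{1-r}.
\]
By Lemma \ref{lem:siegel} below, $U(\rho)<\infty$ for some $0<\rho<1$.

Each $m_{ab}$ is a product of $\max\{a,b\}$ factors taken from $w$, $zw$ and $w/z$.
On the neighborhood of $E$ where these three functions have modulus less than
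$\rho^2$, we therefore have $|m_{ab}|\leq\rho^{a+b}$. So $\sum c_{ab}m_{ab}$
converges uniformly there. Its sum vanishes on $E$ and solves (\ref{eq:main}).
\qed

\begin{lemma}[Siegel, Brjuno]\label{lem:siegel}
Assume $(\ref{eq:brjuno})$. Let $H(r,Y)$ be a convergent power series with
non-negative coefficients and $H(0,Y)\equiv0$. Then every formal series
$U=\sum_{d\geq1}U_dr^d$ with $U_d\geq0$ which satisfies $(\ref{eq:maj})$ is
convergent.
\end{lemma}

\begin{proof}
Call a set $\mathcal{F}$ of non-empty subsets of $\{1,\dots,d\}$ a \emph{nested
family} if any two members are disjoint or one contains the other. Let $\mu_d$ be
the maximum of $\prod_{I\in\mathcal{F}}\varepsilon_{\#I}$ over all such families.
Placing nested families side by side and adding the whole set, we obtain
\begin{equation}\label{eq:mu}
\varepsilon_d\,\mu_{d_1}\cdots\mu_{d_l}\leq\mu_d\qquad
(l\geq0,\ d_1+\dots+d_l<d).
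\end{equation}
By the implicit function theorem, $Y=H(r,Y)$ has a convergent solution
$Y=\sum_{d\geq1}Y_dr^d$. The coefficient of $r^d$ in $H(r,U(r))$ is a non-negative
combination of products $U_{d_1}\cdots U_{d_l}$ with $d_1+\dots+d_l<d$, and $Y_d$
is the same combination of the products $Y_{d_1}\cdots Y_{d_l}$. Hence
(\ref{eq:maj}) and (\ref{eq:mu}) give $U_d\leq\mu_dY_d$ by induction. It remains to
show that $\log\mu_d=O(d)$.

Let $q>0$, and let $P$ be a set of positive integers such that distinct elements of
$P\cup\{0\}$ differ by at least $q$. Then \emph{a nested family has at most $2d/q$
members whose cardinality lies in $P$}. Indeed, these members form a forest under
inclusion. A member with at most one child has at least $q$ points which lie in no
child of it. These sets of points are pairwise disjoint, so there are at most $d/q$
such members. The members with two or more children are no more numerous than the
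leaves, so there are at most $d/q$ of them too.

Put $P_{-1}:=\ZZ_{>0}$ and $P_k:=\{j\geq1\mid|t^j-1|<\omega_k/2\}$ for $k\geq0$.
Since $|t^{j-j'}-1|\leq|t^j-1|+|t^{j'}-1|$, distinct elements of $P_k\cup\{0\}$
differ by at least $2^k$. In particular, every $j\geq1$ lies in
$P_{k-1}\setminus P_k$ for some $k\geq0$, and then
$\varepsilon_j\leq(4/\omega_k)^2$. Applying the count to each $P_{k-1}$, we get
\[
\log\mu_d\leq\sum_{k\geq0}\frac{2d}{2^{k-1}}\cdot2\log\frac{4}{\omega_k}
=8d\sum_{k\geq0}2^{-k}\log\frac{4}{\omega_k},
\]
which is $O(d)$ by (\ref{eq:brjuno}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $B$ and $G$ be as in (\ref{eq:BG}). The map $G$ is holomorphic near
$\{0\}\times\CC^{2n}$, and $G(0,v)$ is the constant vector $(g_\nu(0))_\nu$. By
(\ref{eq:g}), the sum of the $2n$ entries of this vector is zero. Now $B$ preserves
the sum of the entries, and
\[
\ker(1-B)\cong\ker(A^n-1)=\ker(A-1)
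\]
is a line. So the image of $1-B$ is the whole hyperplane on which the sum is zero,
and we can choose $c\in\CC^{2n}$ with $(1-B)c=(g_\nu(0))_\nu$.

Proposition \ref{prop:main} gives a solution $u$ of (\ref{eq:main}) with $u|_E=c$.
The maps $\psi_\nu=\phi_\nu\circ\Phi_{u_\nu}$ are locally biholomorphic along $E$
and satisfy (\ref{eq:glue}). On $E$ we have $\psi_\nu(z)=i\pi_\nu(\lambda_\nu z)$,
where $\lambda_\nu$ is the exponential of the first entry of $c_\nu$. Construct
$\psi'_\nu$ and $\lambda'_\nu$ from $i'$ in the same way, with the same $\tau$.

Consider the germs $\psi'_\nu\circ\psi_\nu^{-1}$, formed with the local inverses of
$\psi_\nu$ at the points of $E$. A non-singular point of $i(C)$ receives one such
germ. The node $i(p_\nu)$ receives two, and they coincide by (\ref{eq:glue}):
\[
(\psi'_{\nu-1})^-\circ(\psi_{\nu-1}^-)^{-1}=(\psi'_\nu)^+\circ(\psi_\nu^+)^{-1}.
\]
These germs therefore define a local biholomorphism $f$ from a neighborhood of
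$i(C)$ to $S'$. It satisfies $f\circ i=i'\circ\sigma$, where
$\sigma:=(\lambda'_\nu/\lambda_\nu)_\nu\in{\rm Aut}^0(C)$. Being injective on the
compact set $i(C)$, the local biholomorphism $f$ is injective on a neighborhood of
it. This proves $(1)$.

If $t_\nu(i)=t_\nu(i')$ for all $\nu$, we can use the same $\ell_\nu$, and hence the
same $c$, for both embeddings. Then $\lambda'_\nu=\lambda_\nu$, so $f\circ i=i'$.
Conversely, $f\circ i=i'$ implies $t_\nu(i)=t_\nu(i')$ by \S\ref{section:t}. For
$n=1$, the only $t_\nu$ is $t$ itself. This proves $(2)$.
\qed

\begin{remark}
The functions $w\circ\psi_\nu^{-1}$ are local defining functions of $i(C)$. By
(\ref{eq:glue}), the two at each node differ by the constant factor $\tau^2$. Hence
$[i(C)]$ is unitary flat on a neighborhood of $i(C)$. Thus the case of
\cite[Theorem 1.4]{K17} on which the proof in \cite{K18} is based is here a
consequence of the argument.
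\end{remark}

\end{document}
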